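\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rd}{{\rm d}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}
\title{Single File Diffusion of Non-Identical Particles in a Force Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hard-core Brownian particles in one dimension which have random frictions and random couplings to an external force field, so that the usual mapping onto independent particles is lost. For weak disorder we prove that the tagged center particle is Gaussian. Its variance is the reflection--transmission term of Barkai and Silbey plus a disorder term, which is also given by single particle Green functions. For strong disorder, in a field without zeros, we prove that Chernoff's distribution replaces the Gaussian. In a uniform field any spread of the free drift velocities turns the $t^{1/2}$ law into $t^{4/3}$ super-diffusion, with an exact amplitude that does not depend on temperature.
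\end{abstract}
\maketitle

When particles in a narrow channel cannot overtake, the mean square displacement (MSD) of a tagged one grows as $t^{1/2}$ \cite{Harris}, a law observed in zeolites and colloids \cite{Exp}. Barkai and Silbey \cite{BS} extended the theory to external force fields. For the center particle among $2N+1$, in a symmetric setting, they found a Gaussian law with
\begin{equation}
\av{(x_T)^2}\sim\frac{{\cal R}{\cal T}}{2Nj^2}.
\label{BS}
\end{equation}
Here ${\cal R}=1-{\cal T}$ is the probability that a non-interacting particle is found on its initial side of the origin, and $j$ is its probability density at the origin. Later work treated asymmetric fields \cite{BS2}, large deviations \cite{LD}, general interactions \cite{Int}, inhomogeneous media \cite{Sorkin} and a driven tracer \cite{Driven}. In all these studies the particles around the tracer are identical.

Real colloids differ in size and charge, and labels can then no longer be exchanged at collisions. Without a field, random frictions of finite mean only change the amplitude of the $t^{1/2}$ law \cite{Friction}. Particle dependent drifts were studied at fixed $N$, for long times \cite{Pal} or vanishing noise \cite{JR}, and at large $N$ when the drift is a smooth function of the label \cite{KS}. Lattice files with random hopping rates, attached to particles \cite{Lattice} or to sites \cite{BNK}, pose different problems. We know of no result for the tagged particle in a large Brownian file where each particle responds to the field in its own random way.

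Here we find its distribution in two regimes. The first result, Eq.~(\ref{main1}), extends Eq.~(\ref{BS}) to non-identical particles, with no symmetry assumed. The second, Eq.~(\ref{main2}), is a non-Gaussian law for strong disorder or long times. In a uniform field the two ranges of validity meet at a single time scale.

We consider point particles $X_{-N}\le\dots\le X_N$ and tag $x_T=X_0$. Particle $i$ has friction $\gamma_i$ and charge $q_i$, and feels the force $q_iF(x)$. In units where the mean friction is one, $D=k_bT>0$ and
\begin{equation}
\gamma_i\rd X_i=q_iF(X_i)\rd s+\sqrt{2D\gamma_i}\,\rd B_i+\rd J_{i-1}-\rd J_i .
\label{model}
\end{equation}
The $B_i$ are independent standard Brownian motions. The contact impulse $J_i$ is nondecreasing and grows only when $X_i=X_{i+1}$, with $J_{-N-1}=J_N=0$ \cite{Tanaka}. We write
\begin{equation}
\gamma_i=1+c_i,\qquad q_i=\mu\gamma_i+\sigma e_i .
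\end{equation}
The pairs $(c_i,e_i)$ are independent, with a fixed bounded law such that $\av c=\av e=0$, $\av{e^2}=1$ and $\gamma_i\ge\gamma_{\min}>0$. Thus $\mu=\av q$, while $\sigma^2=\av{(q-\mu\gamma)^2}$ measures the spread of the free drift velocities. Initially $x_T=0$, and $N$ independent positions are drawn on each side from densities $f_L$ and $f_R$, independently of the charges and frictions. Averages include all sources of randomness.

Our reference system consists of $2N$ independent identical particles with diffusion constant $D$, drift $b=\mu F$ and the same initial densities. Let $g(x,x_0,s)$ be its Green function, $\rho(x,s)$ its number density and $v=b-D\rho'/\rho$ its flow velocity. Primes denote space derivatives. The Green function for the reversed drift $-b$ is called $\hat g$. We define the mean label
\begin{equation}
\bar\nu(x,s)=\int_{-\infty}^x\rho(y,s)\rd y-N
\end{equation}
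and the flow lines $y_m(s)$ by $\bar\nu(y_m(s),s)=m$ for $|m|<N$. They obey $\dot y_m=v$. We put $\bar x=y_0(t)$.

{\em Weak disorder.} Let $D,t,\mu$ and $F$ be fixed, with $F$ smooth and all its derivatives bounded. The force itself may grow linearly. The large parameter is a density scale $n\to\infty$, and $C$ denotes constants independent of $n$. We assume that
\begin{equation}
\rho(x,0)\le Cn,\qquad \sigma/\sqrt n\to0,
\label{A}
\end{equation}
and that on average at least $n/C$ particles start in each of $[-C,0]$ and $[0,C]$. Otherwise $N$, $f_{L,R}$ and $\sigma$ may depend on $n$ freely. Fixed bounded $f_{L,R}$ with $n=N$ is the setting of \cite{BS}, while $N\gg n$ allows for the thermodynamic limit.

Standard Gaussian bounds on $g$ give \cite{remark1}
\begin{equation}
\rho\le Cn,\quad |\rho'|\le\frac{Cn}{\sqrt s},\quad
|\rho''|+\rho(v-b)^2\le\frac{Cn}{s}
\label{rho}
\end{equation}
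for $s\le t$. They also give $|\bar x|\le C$, and $\rho\ge n/C$ on compact sets with $s>0$.

As in \cite{BS} we count particles. Let $\nu(x,s)$ be the largest label with $X_i(s)\le x$, or $-N-1$ if there is none. Then $x_T(t)\le x$ exactly when $\nu(x,t)\ge0$, so we need the law of $h=\nu-\bar\nu$.

Fix $x$ and a smooth probability density $\chi$ supported in $[-1,1]$. Define
\begin{equation}
u(y,s)=\int\hat g(y,z,t-s)\,n\chi(n(z-x))\,\rd z
\end{equation}
and $\phi(y,s)=\int_y^\infty u(z,s)\rd z$. This smoothed step solves the backward equation $\partial_s\phi+b\phi'+D\phi''=0$. With $w(y)=1+y^2$ and $\tau=t-s+n^{-2}$ we have \cite{remark1}
\begin{equation}
\int w\,|\partial_y^ku|\,\rd y\le Cw(x)\tau^{-k/2},\qquad k=0,1,2,
\label{u}
\end{equation}
and the same without the weights $w$. In particular $u\le C\tau^{-1/2}$.

The contact impulses cancel in the friction weighted sum $\sum_i\gamma_i\phi(X_i,s)$, because $J_i$ acts only when $X_i=X_{i+1}$. This takes the place of label exchange. It\^o's formula gives
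\begin{equation}
\rd\sum_i\gamma_i\phi=\sum_i[\sigma e_iF\phi'-Dc_i\phi'']\,\rd s+\rd M,
\label{ito}
\end{equation}
where $\rd M=\sum_i\sqrt{2D\gamma_i}\,\phi'\,\rd B_i$ and the $i$th terms are evaluated at $X_i$.

Let $S_c(m)$ be piecewise linear, with $S_c(0)=0$ and $S_c(i)-S_c(i-1)=c_i$, and define $S_e$ likewise. Since the particles keep their order, $\sum_ic_i\psi(X_i)=-\int\psi'S_c(\nu)\rd y$ for any decaying $\psi$. For $\psi=\phi$ there is an extra constant, which is the same at all times. We integrate Eq.~(\ref{ito}) and use that $\int\phi\rho\,\rd y$ is conserved, to obtain
\begin{equation}
\bar h(x,t)\equiv\int u(y,t)h(y,t)\rd y=I+M+\Xi[\nu]+O(1).
\label{identity}
\end{equation}
Here $I=\sum_{i\ne0}\phi(X_i(0),0)-\int\phi(y,0)\rho(y,0)\rd y$ is the initial fluctuation, the last term is at most one in size, and
\begin{multline}
\Xi[\nu]=\int\rd y\,\big\{[uS_c(\nu)]_{s=0}-[uS_c(\nu)]_{s=t}\big\}\\
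+\int_0^t\rd s\int\rd y\,\big[\sigma(Fu)'S_e(\nu)-Du''S_c(\nu)\big].
\label{Xi}
\end{multline}
Since $\nu$ is monotone in $x$ and $\rho\le Cn$, the smoothing costs little:
\begin{equation}
\bar h(x-1/n,t)-C\le h(x,t)\le\bar h(x+1/n,t)+C.
\label{sandwich}
\end{equation}

The difficulty is that $\nu$ depends on the disorder and the random walks $S$ are rough, so Eq.~(\ref{Xi}) cannot be linearized as in \cite{KS}. We use a bound which needs no independence. Let $\|\cdot\|$ be the $L^p$ norm for any fixed $p\ge2$. For fixed $m$, $0<\kappa\le1$ and $S=S_c$ or $S_e$, put
\begin{equation}
G_\kappa=\sup_{m'}\big\{|S(m')-S(m)|-\kappa|m'-m|\big\}.
\label{G}
\end{equation}
Then $\|G_\kappa\|\le C/\kappa$ \cite{remark2}. Define
\begin{equation}
H=1+\sup_{y,\,s\le t}\frac{\|h(y,s)\|}{w(y)},
\end{equation}
which is finite because $|h|\le2N+1$. Taking $m=\bar\nu$ and $\kappa=(Hw)^{-1/2}$ gives $\|S(\nu)-S(\bar\nu)\|\le C\sqrt{Hw(y)}$. Hence, by Eq.~(\ref{u}),
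\begin{equation}
\|\Xi[\nu]-\Xi[\bar\nu]\|\le C(\sigma+\ln n)\sqrt H\,w(x).
\label{replace}
\end{equation}

The term $\Xi[\bar\nu]$ is linear in the disorder. It is the sum in Eq.~(\ref{ito}), together with the boundary terms in $c_i$, with the particles placed on the flow lines. Along a flow line $\rd\phi/\rd s=(v-b)\phi'-D\phi''$, and therefore
\begin{equation}
\Xi[\bar\nu]=-\int_{-N}^N\rd m\,\big[(q_{\lceil m\rceil}-\mu)A_u-c_{\lceil m\rceil}B_u\big],
\label{Xibar}
\end{equation}
where $A_u(m)=\int_0^tFu\,\rd s$ and $B_u(m)=\int_0^tvu\,\rd s$ are integrated along $y_m(s)$.

At fixed $s$ we have $\rd m=\rho\,\rd y$, and Eqs.~(\ref{rho},\ref{u}) give
\begin{equation}
\int\rho\,(F^2+v^2)u^2\,\rd y\le Cn\,w(x)\,s^{-1}\tau^{-1/2}.
\label{L2}
\end{equation}
The square root of this bound is integrable in $s$. By Minkowski's inequality $A_u$ and $B_u$ have norms at most $C\sqrt{nw(x)}$ in $L^2(\rd m)$. Since Eq.~(\ref{Xibar}) is a sum of independent, bounded, centered terms,
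\begin{equation}
\|\Xi[\bar\nu]\|\le C\Lambda w(x),\qquad\Lambda\equiv(1+\sigma)\sqrt n .
\end{equation}
We also note that $|A_u|\le Cw(x)$ and $|B_u|\le Cw(x)\ln n$. The latter follows from the flow line relation and $\sup|u'|\le C/\tau$.

Next we bound $I$ and $M$. The first is a sum of independent centered terms of size at most one. Its variance is at most $Cn\int|y|u(y,0)\rd y$, so Rosenthal's inequality gives $\|I\|\le C\sqrt n\,w(x)$. The quadratic variation of $M$ is
\begin{equation}
[M]=-2D\int_0^t\rd s\int\rd y\,(u^2)'\,[\bar\nu+h+S_c(\nu)].
\end{equation}
The term with $\bar\nu$ equals $V=2D\int\!\!\int\rho u^2\,\rd y\,\rd s\le Cn$. In the last term we may subtract the constant $S_c(\bar\nu(x,s))$, which leaves a norm at most $C\sqrt{Hw(y)}+C\sqrt{1+n|y-x|}$. Since $\int w|(u^2)'|\rd y\le Cw(x)/\tau$,
\begin{equation}
\|[M]-V\|\le C(H+\sqrt n)\,w(x)\ln n .
\label{QV}
\end{equation}
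The Burkholder inequality then yields $\|M\|\le C(\sqrt n+\sqrt H\ln n)w(x)$.

All these bounds remain true, with the same constants, when $t$ is replaced by an earlier time. Inserting them in Eqs.~(\ref{identity},\ref{sandwich}) gives $H\le C\Lambda+C(\sigma+\ln n)\sqrt H$. Condition (\ref{A}) implies $(\sigma+\ln n)^2=o(\Lambda)$, and so
\begin{equation}
H\le C\Lambda .
\label{H}
\end{equation}
For bounded $x$ it follows that $\bar h=I+M+\Xi[\bar\nu]+o(\Lambda)$ and $[M]=V+o(\Lambda^2)$ in $L^p$.

Now $I$ and $\Xi[\bar\nu]$ are independent of each other. Each is a sum of independent terms of size $o(\Lambda)$, so the central limit theorem applies on the scale $\Lambda$. Given the initial positions and the disorder, $M$ is asymptotically Gaussian with variance $V$ \cite{remark3}. Thus $\bar h$ is asymptotically Gaussian, and the three variances add. We evaluate them for $x=\bar x+O(\Lambda/n)$.

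By It\^o's formula for the reference particles, ${\rm Var}\,I+V$ is the sum of the variances of $\phi(\cdot,t)$ over these particles. The function $\phi(\cdot,t)$ differs from a sharp step at $\bar x$ on an interval holding $O(\Lambda)$ particles on average. Hence
\begin{equation}
{\rm Var}\,I+V=N(P_{LL}P_{LR}+P_{RR}P_{RL})+O(\Lambda).
\label{thermal}
\end{equation}
Here $P_{LR}$ is the probability that a reference particle drawn from $f_L$ is to the right of $\bar x$ at time $t$, and so on.

In Eq.~(\ref{Xibar}) each particle multiplies the average of $A_u$ or $B_u$ over a unit interval of $m$. Let us discard the times near $0$ and $t$, and then, smoothly, large $|y|$. By Eq.~(\ref{L2}) and the Gaussian bounds, this changes $A_u$ and $B_u$ by an arbitrarily small multiple of $\sqrt n$ in $L^2(\rd m)$. On the remaining compact set $u\to\hat g(y,\bar x,t-s)$ uniformly, and the integrands are Lipschitz in $m$ with constant $C/n$, because $\partial_my_m=1/\rho$. Up to errors $o(\sqrt n)$ in $L^2(\rd m)$, the unit averages may therefore be replaced by
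\begin{equation}
\begin{split}
A(m)&=\int_0^tF(y_m(s))\,\hat g(y_m(s),\bar x,t-s)\,\rd s,\\
B(m)&=\int_0^tv(y_m(s),s)\,\hat g(y_m(s),\bar x,t-s)\,\rd s .
\end{split}
\label{AB}
\end{equation}

Finally, $x_T\le x$ means $h\ge-\bar\nu$, and $\bar\nu(x,t)=(x-\bar x)\rho(\bar x,t)[1+o(1)]$ by Eq.~(\ref{rho}). With Eq.~(\ref{sandwich}) this proves our first main result. Let
\begin{multline}
\Sigma_T^2=\frac{1}{\rho(\bar x,t)^2}\Big\{N(P_{LL}P_{LR}+P_{RR}P_{RL})\\
+\int_{-N}^N\rd m\,\big\langle[(q-\mu)A(m)-(\gamma-1)B(m)]^2\big\rangle\Big\}.
\label{main1}
\end{multline}
{\em Under the weak disorder assumptions, $(x_T-\bar x)/\Sigma_T$ converges in law to a standard Gaussian, provided that $\Sigma_T\ge\Lambda/(Cn)$.} The proviso only excludes a degenerate disorder term when $\sigma\to\infty$. It always holds for bounded $\sigma$, since the first term in the braces is at least $n/C$.

If $\sigma$ and $f_{L,R}$ are fixed, $n=N$, and $f_{L,R}$ have finite moments, then all moments converge too, and $\Sigma_T^2$ is the MSD about $\bar x$. Indeed, Eq.~(\ref{H}) gives $\Prob\{|x_T-\bar x|>r\}\le(C/r\sqrt N)^p$ for $r\le1$ and every $p$. It\^o's formula for $\sum_i\gamma_iX_i^{2k}$ and Gronwall's inequality give $\av{x_T^{2k}}\le CN$. By the Cauchy--Schwarz inequality, with $p$ large, displacements beyond $r=1$ are then negligible.

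In the symmetric case $\bar x=0$ and $\rho(0,t)=2Nj$, so the first term of Eq.~(\ref{main1}) is Eq.~(\ref{BS}), evaluated with the mean friction and mean charge. The second term has the same order in $N$, and so cannot be neglected in a large file. It comes from the excess force $(q_i-\mu)F-(\gamma_i-1)v$ on each particle, which is transmitted to the tagged one by $\hat g$.

{\em Harmonic trap.} Let $F=-x$, $\mu>0$ and $\xi^2=D/\mu$, and start from the Boltzmann density of the reference particles. Then $v=0$, the flow lines are at rest, and $\hat g(y,0,s)$ is Gaussian with variance $\xi^2(e^{2\mu s}-1)$. A Gaussian integral over $y$ gives
\begin{multline}
\av{(x_T)^2}\sim\frac{\pi\xi^2}{N}\Big[\frac14-\frac{\arcsin^2(e^{-\mu t})}{\pi^2}\Big]\\
+\frac{\xi^2\,{\rm Var}\,q}{2N\mu^2}\int_0^{\mu t}\!\!\int_0^{\mu t}
\frac{(e^{2s}-1)(e^{2s'}-1)}{(e^{2s+2s'}-1)^{3/2}}\,\rd s\,\rd s'.
\end{multline}
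The first line is the result of \cite{BS}. For $\mu t\to\infty$ the right side tends to \cite{remark4}
\begin{equation}
\frac{\pi\xi^2}{4N}\Big[1+(1-\ln2)\frac{{\rm Var}\,q}{\mu^2}\Big].
\end{equation}

{\em Uniform field.} Let $F=1$, with initial density $\rho_0$ on $[-L,L]$ and $L\gg\sqrt{Dt}$. In the frame moving with velocity $\mu$ we may set $\mu=0$. Measuring time in units of $t$ and length in units of $\sqrt{Dt}$ gives $n=\rho_0\sqrt{Dt}$ and a disorder strength $\sigma\sqrt{t/D}$. Condition (\ref{A}) then reads $\ell\ll\sqrt{Dt}$, where
\begin{equation}
\ell=\left(\frac{4\sigma^2t^2}{\rho_0}\right)^{1/3}.
\label{ell}
\end{equation}
On compact sets $\rho/n\to1$ and $v\to0$. In the original units $NP_{LR}\sim NP_{RL}\sim\rho_0\sqrt{Dt/\pi}$, and $\int A^2\rd m\sim\rho_0\int_0^t\!\int_0^t[4\pi D(s+s')]^{-1/2}\rd s\,\rd s'$. Thus for $\rho_0\sqrt{Dt}\to\infty$ and $\ell/\sqrt{Dt}\to0$ the displacement $x_T-\mu t$ is Gaussian, with variance
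\begin{equation}
\Sigma_T^2\sim\frac{2}{\rho_0}\sqrt{\frac{Dt}{\pi}}
+\frac{4(\sqrt2-1)}{3\sqrt\pi}\,\frac{\sigma^2t^{3/2}}{\rho_0\sqrt D}.
\label{uniform}
\end{equation}
The first term is Harris's law. The second has the form known for a harmonic chain under static random forces \cite{Larkin}. At fixed $\sigma>0$, however, $\ell$ eventually exceeds $\sqrt{Dt}$, and a different theory is needed.

{\em Strong disorder.} We now consider a field without zeros, and absorb $F(0)$ in the charges so that $F(0)=1$. We assume that $F$ is continuously differentiable, with $1/C\le F\le C$ and $|F'|\le1/L$. We also assume $\rho(x,0)\le C\rho_0$ everywhere, and $|\rho(x,0)/\rho_0-1|\le|x|/L$ for $|x|\le L$. Apart from $C$ and the law of $(c,e)$, all parameters may vary, subject to
\begin{equation}
\rho_0\ell\to\infty,\qquad\Delta/\ell\to0,\qquad\ell/L\to0,
\label{B}
\end{equation}
where $\Delta=\sqrt{Dt}$. The tagged particle may travel much farther than $L$.

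Let $z(x)=\int_0^x\rd y/F(y)$ and $Z_i=z(X_i)-\mu s$. Then
\begin{multline}
\gamma_i\rd Z_i=[\sigma e_i+Dz''(X_i)]\,\rd s+\sqrt{2D\gamma_i}\,z'(X_i)\,\rd B_i\\
+\rd\tilde J_{i-1}-\rd\tilde J_i ,
\end{multline}
with $\rd\tilde J_i=\rd J_i/F(X_i)$. We compare this system with a noiseless file $Y_i$ started from $Y_i(0)=Z_i(0)+\eta|Z_i(0)|$, where $0<\eta<1$.

The noiseless file is the sticky particle system, which is solved by a convex hull \cite{BG}. Define $\Gamma_k$ and $\Pi_k(s)$ by $\Gamma_0=\Pi_0=0$ and
\begin{equation}
\Gamma_k-\Gamma_{k-1}=\gamma_k,\quad\Pi_k-\Pi_{k-1}=\gamma_kY_k(0)+\sigma e_ks .
\end{equation}
Let $Y_k(s)$ be the slope, between $k-1$ and $k$, of the greatest convex minorant of the points $(\Gamma_k,\Pi_k)$. Let $K_k(s)\ge0$ be the height of point $k$ above the minorant. Then the $Y_k$ are ordered, and
\begin{equation}
\gamma_k\rd Y_k=\sigma e_k\rd s+\rd K_{k-1}-\rd K_k .
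\end{equation}
The height $K_k$ is a maximum over chords of affine functions of $s$. It is therefore convex, nonnegative and zero at $s=0$, and hence nondecreasing. Moreover, $K_k>0$ forces $Y_k=Y_{k+1}$.

Jourdain and Reygner \cite{JR} compared noisy and sticky files at fixed $N$ by a convexity argument. We need a version which is local and uniform in $N$. Consider
\begin{equation}
\Psi=\sum_i\gamma_iE_i,\qquad E_i=e^{(Z_i-Y_i)/\Delta}.
\end{equation}
The contacts contribute $\sum_i(E_{i+1}-E_i)(\rd\tilde J_i-\rd K_i)/\Delta$ to $\rd\Psi$. When $\tilde J_i$ grows, $Z_i=Z_{i+1}$ and so $E_{i+1}\le E_i$. When $K_i$ grows, $Y_i=Y_{i+1}$ and so $E_{i+1}\ge E_i$. Thus contacts never increase $\Psi$.

The forces $\sigma e_i$ cancel, and the remaining drift is
\[
\sum_iDE_i\big[z''/\Delta+(z')^2/\Delta^2\big]\le C\Psi/t .
\]
Hence $\av{\Psi(t)}\le C\av{\Psi(0)}\le C(1+\rho_0\Delta/\eta)$. The shifted initial condition of $Y$ is what makes this bound independent of $N$. If $Z_0>Y_k+r$ for some $k\ge0$, then by ordering $E_i>e^{r/\Delta}$ for all $0\le i\le k$. Markov's inequality gives
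\begin{equation}
\Prob\{Z_0(t)>Y_k(t)+r\}\le C\,\frac{1+\rho_0\Delta/\eta}{k+1}\,e^{-r/\Delta}.
\label{compare}
\end{equation}
Take $k=\lfloor\eta\rho_0\ell\rfloor$, and let $\eta\to0$ so slowly that $\eta\rho_0\ell\to\infty$ and $\eta^2\ell/\Delta\to\infty$. The right side then tends to zero already for $r=0$.

It remains to find the law of $Y_k(t)$. The calculation is the one familiar from ballistic aggregation and Burgers turbulence \cite{Burgers}. We have $Y_k(t)\le x\ell$ exactly when the largest minimizer $i^*$ of $\Pi_i(t)-x\ell\Gamma_i$ satisfies $i^*\ge k$.

Put $i=\alpha\rho_0\ell$. By the law of large numbers $Y_i(0)/\ell\to\alpha$, uniformly for bounded $\alpha$, and the weights $\gamma_i$ average to one. Equation (\ref{ell}) is equivalent to $2\sigma t\sqrt{\rho_0\ell}=\rho_0\ell^2$. So Donsker's theorem gives, locally uniformly in law,
\begin{equation}
\frac{2}{\rho_0\ell^2}\,[\Pi_i(t)-x\ell\Gamma_i]\to\alpha^2-2x\alpha+W(\alpha),
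\label{Donsker}
\end{equation}
where $W$ is a standard two-sided Brownian motion.

The minimizer cannot escape to large $\alpha$. For $|\alpha|>|x|+2$, with probability tending to one, the terms $\gamma_i[Y_i(0)-x\ell]$ raise the function by at least $\gamma_{\min}\ell$ per label as $|i|$ grows. Equation (\ref{G}), with $m=0$ and $\kappa=\gamma_{\min}/\sqrt{\rho_0\ell}$, gives
\[
\sigma t|S_e(i)|\le\gamma_{\min}\ell|i|/2+\sigma tG_\kappa ,
\]
and $\sigma t\|G_\kappa\|\le C\rho_0\ell^2$. Thus $i^*/\rho_0\ell$ is tight, and it converges in law to the minimizer of the limit in Eq.~(\ref{Donsker}) \cite{KP}.

Because $W$ has stationary increments, that minimizer has the law of $x+\zeta$, where
\begin{equation}
\zeta=\mathop{\rm argmin}_\alpha\,[\alpha^2+W(\alpha)].
\end{equation}
This variable has Chernoff's distribution. It is symmetric, has a density with tails $\ln p(\zeta)\sim-2|\zeta|^3/3$, and $\av{\zeta^2}\simeq0.26356$ \cite{Chernoff}.

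We conclude that $\Prob\{Y_k(t)\le x\ell\}\to\Prob\{\zeta\le x\}$. By Eq.~(\ref{compare}),
\[
\limsup\Prob\{Z_0(t)>x\ell\}\le\Prob\{\zeta>x\}.
\]
The mirror image of the file obeys the same assumptions and gives the opposite bound. Hence $Z_0(t)/\ell\to\zeta$ in law.

Let $x_*(t)=z^{-1}(\mu t)$, the solution of $\dot x_*=\mu F(x_*)$ starting at the origin. Then $x_T-x_*=F(x_*)Z_0[1+O(|Z_0|/L)]$, and we have our second main result. {\em Under the strong disorder assumptions,}
\begin{equation}
\frac{x_T(t)-x_*(t)}{F(x_*(t))\,\ell}\to\zeta\quad\mbox{\em in law.}
\label{main2}
\end{equation}
{\em If all particles start in $[-CL,CL]$, all moments converge as well.}

To prove the last statement, take $\eta=1/2$ and $k=\lfloor\rho_0\ell\rfloor$. By Eq.~(\ref{compare}) the positive part of $Z_0-Y_k$ has an exponential tail on the scale $\Delta\ll\ell$. By convexity of the minorant,
\begin{align}
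Y_k(t)&\le\max_{i<k}\frac{\Pi_{2k}-\Pi_i}{\Gamma_{2k}-\Gamma_i}\nonumber\\
&\le Y_{2k}(0)+C\sigma t\,(\kappa+G_\kappa/k),
\end{align}
where Eq.~(\ref{G}) is used with $m=2k$ and $\kappa=k^{-1/2}$. The last term has $L^p$ norm $O(\ell)$. So does $Y_{2k}(0)$, since the binomial tail bound gives $\Prob\{X_{2k}(0)>r\ell\}\le e^{-r\rho_0\ell/C}$ for $r\ge C$. Together with the mirror bound, this shows that $Z_0/\ell$ is bounded in every $L^p$. The claim follows because $|x_T-x_*|\le C|Z_0|$.

{\em Long times in a uniform field.} Fix $D$, $\rho_0$ and any $\sigma>0$. For $t\to\infty$, in a file of half length $L\gg\ell$, the conditions (\ref{B}) hold and
\begin{equation}
\av{(x_T-\mu t)^2}\sim\av{\zeta^2}\,\ell^2\simeq0.664\left(\frac{\sigma^2}{\rho_0}\right)^{2/3}t^{4/3}.
\label{43}
\end{equation}
The temperature has dropped out. Physically, faster particles pile up behind slower ones, and the tagged particle moves with a cluster of about $\rho_0\ell$ particles whose excess velocity is of order $\sigma/\sqrt{\rho_0\ell}$.

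For $\sigma\ll\rho_0D$, Eqs.~(\ref{uniform},\ref{43}) describe three successive regimes once $\rho_0^2Dt\gg1$. The squared width grows as $t^{1/2}$ until $t\sim D/\sigma^2$, as $t^{3/2}$ until $t\sim\rho_0^2D^3/\sigma^4$, and as $t^{4/3}$ afterwards. The law is Gaussian for $\ell\ll\sqrt{Dt}$ and non-Gaussian for $\ell\gg\sqrt{Dt}$, so the scale $\sqrt n$ in condition (\ref{A}) cannot be improved.

Both uniform field formulas also hold for hard rods of arbitrary lengths. Removing the lengths from the coordinates gives back Eq.~(\ref{model}), with $\rho_0$ the inverse of the mean free gap.

We have not determined the distribution in the crossover window $\ell\sim\sqrt{Dt}$. Our proofs also leave out reflecting walls, unbounded charges or frictions, rods in a non-uniform field, and strong disorder near a zero of the force.

In summary, single particle Green functions still determine the motion of a tagged particle in a force field when the particles are not identical, as long as the disorder is weak. The reflection--transmission formula then acquires a disorder term of the same order in $N$. For strong disorder the fluctuations are instead those of growing clusters, and follow Chernoff's law. In a uniform field this happens at long times for any nonzero spread of drift velocities, so single file sub-diffusion is only a transient.

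\begin{thebibliography}{99}
\bibitem{remark2} By Hoeffding's lemma, $\exp(\pm\lambda S-C\lambda^2r)$ is a supermartingale in the number of steps $r$, in either direction from $m$. The maximal inequality with $\lambda=\kappa/C$ gives $\Prob\{G_\kappa>a+C\}\le4e^{-\kappa a/C}$.
\bibitem{remark3} Stop $M$ if $[M]$ reaches $V+\Lambda^2$, an event of vanishing probability. The bounded martingale $\exp(i\lambda M/\Lambda+\lambda^2[M]/2\Lambda^2)$ has conditional mean one. Since $([M]-V)/\Lambda^2\to0$, the conditional characteristic function of $M/\Lambda$ differs from $\exp(-\lambda^2V/2\Lambda^2)$ by $o(1)$ in mean.
\end{thebibliography}

\end{document}
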